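# The Power of Preemption for Total Completion Time on Unrelated Machines: Nearly Tight Bounds and an Improved Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a set of jobs that share unrelated parallel machines, and ask by what factor preemption can reduce their total completion time. The worst-case factor, called the power of preemption, is known exactly for identical and for uniformly related machines. For unrelated machines it has only been placed between 1.39795 and 1.81. In this paper we locate it to within 0.035. Our results are: (i) an upper bound of 13/8 = 1.625, (ii) explicit instances on which the factor exceeds 1.59, (iii) a lower bound of 25/16 for weighted jobs on machines of just two speeds. By the first result, solving one assignment problem gives a 13/8-approximation for the APX-hard preemptive problem, for which the best previous guarantee was 1.698.

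## I. Introduction

When a job runs at different speeds on different machines, it can pay to interrupt the job and continue it elsewhere. For example, it may use a slow machine until a fast one becomes free. The *power of preemption* quantifies this benefit. It is the supremum, over all instances, of the optimal nonpreemptive cost divided by the optimal preemptive cost. We study it for the total completion time on unrelated machines.

For this objective, an optimal nonpreemptive schedule is found by solving an assignment problem [1], [2]. The preemptive problem $R|pmtn|\sum C_j$ was shown to be NP-hard in [3] and APX-hard in [4]. In [5] a 2-approximation was derived from a convex quadratic relaxation, and in [4] the ratio was lowered to 1.698. Both algorithms also accept job weights.

On identical machines preemption gives no benefit [6]. For uniformly related machines a tight analysis was given in [7], where the power of preemption was found to be approximately 1.39795. To our knowledge this has also been the best lower bound for unrelated machines, and the best upper bound has been the value 1.81 of [4]. For the makespan on unrelated machines, by contrast, the value is known to be exactly 4 [8].

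We prove that the power of preemption for total completion time on unrelated machines lies between 1.59 and 1.625. It is therefore strictly larger than on uniformly related machines, and the interval left open is less than one tenth of the previous one. We do not determine the exact constant, and our upper bound is for unweighted jobs only. Both bounds come from the dual of the assignment problem. We also show that the constant of [7] does not carry over to weighted jobs on uniformly related machines.

## II. System Model

There are $n$ jobs, all available at time zero, and $m$ machines. Job $j$ needs time $p_{ij}>0$ if it is processed entirely on machine $i$. At any moment, a machine processes at most one job and a job occupies at most one machine.

In a *preemptive* schedule, running job $j$ on machine $i$ for a duration $\tau$ performs the fraction $\tau/p_{ij}$ of the job. The completion time $C_j$ is the moment at which these fractions add up to one. In a *nonpreemptive* schedule, each job runs without interruption on a single machine.

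Let $P$ and $N$ denote the minimum of $\sum_j C_j$ over preemptive and nonpreemptive schedules, respectively. The power of preemption is
$$\rho^*=\sup N/P,$$
taken over all instances. We write $x^+=\max\{x,0\}$ and $H_n=\sum_{j=1}^n 1/j$.

## III. Linear Programming Formulation

If job $j$ is the $k$th job from the end on machine $i$, its processing time is counted in $k$ completion times. Hence $N$ is the value of the following assignment linear program (LP) [1], [2]. We let $k$ range over $1,\dots,n+1$, so that every machine has an unused position.

$$\min \sum_{i,j,k} k\,p_{ij}\,x_{ijk}\quad\text{s.t.}\quad \sum_{i,k}x_{ijk}=1\ \ \forall j,\qquad \sum_j x_{ijk}\le 1\ \ \forall i,k,\qquad x\ge 0 .$$

The dual has a *value* $u_j$ for each job and a *price* $v_{ik}$ for each position. It maximizes $\sum_j u_j-\sum_{i,k}v_{ik}$ subject to

$$u_j\le k\,p_{ij}+v_{ik},\qquad v_{ik}\ge 0. \tag{1}$$

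We use duality in the following form.

**Lemma 1.** *(a) If $u$ and $v$ satisfy (1) for all $i,j$ and all $k\le n$, then $N\ge\sum_j u_j-\sum_i\sum_{k\le n}v_{ik}$.*

*(b) There exist $u$ and $v$ that satisfy (1) for all $i,j$ and all integers $k\ge1$, have finitely many nonzero prices, and give $N=\sum_j u_j-\sum_{i,k}v_{ik}$.*

*Proof.* For (a), add up (1) over the positions used by an optimal nonpreemptive schedule.

For (b), take an integral optimal primal solution and an optimal dual solution. Each machine $i$ has an unused position $k_0\le n+1$, and complementary slackness gives $v_{ik_0}=0$. Thus $u_j\le k_0p_{ij}$ for all $j$, and we may set $v_{ik}=0$ for $k>n+1$. ∎

Part (a) is already enough to separate unrelated machines from uniformly related ones.

**Example 1.** Take one fast machine and $n$ slow machines. Job $j$ needs time $p_j=\frac{5}{3j(j+1)}$ on the fast machine and $u_j=\frac{5}{2(j+1)}$ on any slow machine. Run it on a slow machine of its own until time $1/(j+1)$, and then on the fast machine until time $1/j$. The two pieces perform $2/5$ and $3/5$ of the job, so $P\le H_n$.

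Give position $k$ of the fast machine the price $\frac{15}{16k}$, and give all other positions price zero. Then (1) holds, because
$$kp_j+\frac{15}{16k}\ge 2\sqrt{\frac{15p_j}{16}}\ge u_j .$$
Hence $N\ge\frac52(H_n-1)-\frac{15}{16}H_n$. Letting $n\to\infty$ gives $\rho^*\ge 25/16$.

## IV. Conditions for an Upper Bound

The dual solution prices positions, whereas a preemptive schedule consumes machine time. To connect the two, we charge for time. A job of value $u$ that runs at time $t$ on a machine where its processing time is $p$ pays *rent* at rate $R(t,u,p)\ge0$.

We require two properties of $R$. The first is that no machine collects more than the sum of its prices.

**Condition 1.** Let $v_1,v_2,\dots$ be nonnegative, with finitely many nonzero terms. Let $u(t)$ and $p(t)>0$ be measurable functions on a set $T\subseteq(0,\infty)$, with $u(t)\le kp(t)+v_k$ for all $t\in T$ and all integers $k\ge 1$. Then
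$$\int_T R(t,u(t),p(t))\,dt\le\sum_k v_k .$$

The second is that a job which finishes early, relative to its value, pays for the difference.

**Condition 2.** Let $u$ be real and $C>0$. Let $p(t)>0$ be a measurable function on a set $T\subseteq(0,C]$, with $\int_T dt/p(t)=1$. Then
$$u-\int_T R(t,u,p(t))\,dt\le\rho\,C .$$

**Lemma 2.** *If some $R$ satisfies Condition 1, and satisfies Condition 2 with constant $\rho$, then $\rho^*\le\rho$.*

*Proof.* Take $u$ and $v$ from Lemma 1(b), and let $Z$ be the total rent paid in any preemptive schedule. Summing Condition 1 over the machines gives $Z\le\sum_{i,k}v_{ik}$. Summing Condition 2 over the jobs gives $\sum_ju_j-Z\le\rho\sum_jC_j$. Therefore $N\le\rho\sum_jC_j$. ∎

We now specify the rent. Set
$$a=\frac65,\qquad b=\frac3{10},\qquad \psi(x)=\frac9{25}\bigl(\min\{x,a\}-b\bigr)^+,\qquad h=\psi(a)=0.324,$$
and define
$$R(t,u,p)=\frac{a\,(u-p-at)^+}{p}+\psi\!\left(\frac{u-p}{t}\right). \tag{2}$$

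The first term treats the position as a continuous quantity, in the spirit of the convex relaxation of [5]. It leaves half of the price $v_1$ unspent. The second term uses that half to charge for time on machines that are only moderately fast for the job.

**Lemma 3.** *The function (2) satisfies Condition 1.*

*Proof.* Extend the prices to real $\kappa\ge1$ by linear interpolation, and call the result $v(\kappa)$. Interpolating the constraints gives $u(t)-\kappa p(t)\le v(\kappa)$. With $|\cdot|$ denoting length, it follows that
$$\frac{(u(t)-p(t)-at)^+}{p(t)}=\bigl|\{\kappa\ge1: u(t)-\kappa p(t)>at\}\bigr|\le\bigl|\{\kappa\ge1: v(\kappa)>at\}\bigr| .$$
Multiply by $a$, integrate over $t>0$, and exchange the order of integration. The first term of (2) then contributes at most
$$\int_1^\infty v(\kappa)\,d\kappa=\sum_k v_k-\frac{v_1}{2}.$$

Next, $u(t)-p(t)\le v_1$ and $\psi$ is nondecreasing. So the second term contributes at most
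$$\int_0^\infty\psi(v_1/t)\,dt=v_1\int_0^\infty\frac{\psi(x)}{x^2}\,dx=v_1\int_b^a\frac{\psi'(x)}{x}\,dx=\frac{9\ln4}{25}\,v_1 .$$
Since $\ln 4<1.387<25/18$, this is at most $v_1/2$, and the lemma follows. ∎

**Lemma 4.** *The function (2) satisfies Condition 2 with $\rho=13/8$.*

*Proof.* The rent does not change when $t$, $u$ and $p$ are multiplied by a common positive factor, so we may assume $C=1$. If $u\le a$, the claim follows from $R\ge0$. Otherwise put $s=u-a>0$, and for $0\le t\le1$ define
$$f(t,x)=\frac{as}{u-xt},\qquad \delta(t)=\max\{f(t,b),\ f(t,a)-h\}.$$

We first show that, for all $0<t\le 1$ and $p>0$,
$$\frac{as}{p}-R(t,u,p)\le\delta(t). \tag{3}$$
Let $x=(u-p)/t$, so that $as/p=f(t,x)$. There are three ranges of $x$.

- If $x\le b$, the rent is zero and $f(t,x)\le f(t,b)$.
- If $b\le x\le a$, the left side of (3) equals $f(t,x)-\psi(x)$. This is convex in $x$, so it is largest at $x=b$ or at $x=a$.
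- If $x\ge a$, the left side equals $a-h-a^2(1-t)/p$. This is nondecreasing in $p$, so it is largest at $x=a$.

This proves (3). Now integrate (3) over $T$. Using $\int_T dt/p(t)=1$ and $\delta\ge0$, we obtain
$$u-\int_T R\,dt\ \le\ u-as+\int_0^1\delta(t)\,dt\ =\ \frac65-\frac s5+\int_0^1\delta(t)\,dt .$$

The function $\delta$ is a maximum of two convex functions of $t$, so the trapezoidal rule bounds its integral from above. With the nodes $0,\ 0.4,\ 0.8,\ 1$, the right side is at most
$$B(s)=\frac65-\frac s5+0.2\,\delta(0)+0.4\,\delta(0.4)+0.3\,\delta(0.8)+0.1\,\delta(1). \tag{4}$$
This depends on $s$ alone. The Appendix shows that $B(s)<1.624$ for all $s>0$, which completes the proof. ∎

Lemmas 2, 3 and 4 together give the upper bound.

**Theorem 5.** *Every instance satisfies $N\le\frac{13}{8}P$.*

A nonpreemptive schedule is also feasible for the preemptive problem, so the theorem has an algorithmic consequence.

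**Corollary 6.** *The assignment algorithm of [1], [2] is a deterministic, strongly polynomial $13/8$-approximation algorithm for $R|pmtn|\sum C_j$.*

**Remark 1.** The rent appears only in the analysis. The algorithm solves a single assignment problem and never interrupts a job.

## V. A Nearly Matching Lower Bound

In Example 1, as in the worst-case instances of [7], each job waits on a slow machine and finishes on a fast one. A larger ratio is obtained when each job passes through many machines of increasing speed. We choose the dual solution first, and then take the smallest processing times for which it is feasible.

Let $\sigma=1/25$, and define
$$c_1=1,\qquad c_{k+1}=\frac{8k}{8k+9}\,c_k .$$
By induction, $c_k\le1/k$. We also have $c_k=(8k+1)c_k-(8k+9)c_{k+1}$, and
$$(8K+9)c_{K+1}=9\prod_{k=1}^K\frac{8k}{8k+1}\to0\quad\text{as }K\to\infty.$$
Telescoping therefore gives $\sum_k c_k=9$.

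For $w>0$, define $g(w)$ by
$$\frac1{g(w)}=\max_{k\ge1}\ \frac1k\left(1-\frac{\sigma c_k}{w}\right). \tag{5}$$
The terms tend to zero and are positive for large $k$, so the maximum is attained and is positive. The function $g$ is nonincreasing and exceeds one. In the construction, $g(i/j)$ will be the speed of machine $i$ for job $j$. The next lemma bounds the average speed that a job receives.

**Lemma 7.** $\displaystyle\int_0^\infty\frac{g(w)}{(1+w)^2}\,dw>2.488.$

*Proof.* Let $z>1$. By (5), we have $g(w)>z$ if and only if $w<W(z)$, where
$$W(z)=\min_{1\le k<z}\ \frac{\sigma c_k z}{z-k}.$$
The measure $dw/(1+w)^2$ has total mass one, and it gives the interval $(0,W)$ mass $W/(1+W)$. The integral in the lemma thus equals
$$1+\int_1^\infty\frac{W(z)}{1+W(z)}\,dz .$$

Put $z_k=1+17k/9$. For $z>k+1$, the recursion for $c_k$ shows that
$$\frac{c_{k+1}}{z-k-1}\le\frac{c_k}{z-k}\quad\Longleftrightarrow\quad z\ge z_k .$$
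Hence on $(z_{k-1},z_k]$ the minimum defining $W(z)$ is attained at $k$. Let $J_k$ be the integral of $W/(1+W)$ over this interval. For $k=1$,
$$J_1=\int_1^{26/9}\frac{z\,dz}{26z-25}=\frac{17}{234}+\frac{25}{676}\ln\frac{451}{9}>0.2168,$$
where we used $\ln(451/9)>3.9$.

For $k\ge2$, the integrand is $\sigma c_kz/((1+\sigma c_k)z-k)$, which is convex on the interval. So $J_k$ is at least the length $17/9$ times the value at the midpoint. At the midpoint, $W$ equals
$$W_k=\sigma c_k\,\frac{34k+1}{16k+1}=\sigma c_k\left(\frac{17}{8}-\frac{9}{8(16k+1)}\right).$$
From $c_k\le 1/k$ we get
$$\frac{17}{200}c_k-\frac{9}{3200k^2}\le W_k\le\frac{17}{200k}.$$
Now use $W_k/(1+W_k)\ge W_k-W_k^2$, together with $\sum_{k\ge2}c_k=8$ and $\sum_{k\ge2}k^{-2}<2/3$. This gives
$$\sum_{k\ge2}J_k\ge\frac{17}{9}\left[\frac{17}{25}-\frac23\left(\frac9{3200}+\frac{289}{40000}\right)\right]>1.2718 .$$
Since $1+0.2168+1.2718>2.488$, the lemma follows. ∎

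**Theorem 8.** *The power of preemption satisfies $\rho^*>1.59$.*

*Proof.* Let $y=2.485$. Take $n$ jobs, $n$ *regular* machines numbered $1,\dots,n$, and $n$ *spare* machines. Job $j$ has processing time $u_j=y/j$ on every spare machine. On regular machine $i$ it has processing time
$$p_{ij}=\frac{u_j}{g(i/j)} .$$

*Nonpreemptive cost.* Give the spare machines zero prices, and give regular machine $i$ the prices $v_{ik}=\sigma y\,c_k/i$. By (5), $p_{ij}=\max_k (u_j-v_{ik})/k$, so (1) holds. Lemma 1(a) yields
$$N\ge y(1-9\sigma)H_n=1.5904\,H_n .$$

*Preemptive cost.* By Lemma 7, we can fix an integer $K$ such that $\int_0^K g(w)(1+w)^{-2}dw>y$. Being monotone, $g$ is continuous almost everywhere. Fatou's lemma then gives an integer $j_0$ such that
$$\int_0^K\frac{g(\lceil jw\rceil/j)}{(1+w)^2}\,dw\ge y\qquad\text{for all } j\ge j_0. \tag{6}$$
Neither $K$ nor $j_0$ depends on $n$.

Call job $j$ *central* if $j_0\le j\le n/(K+1)$. Run every other job on a spare machine of its own. The completion times of these other jobs sum to at most $y(j_0+K+1)$.

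For $\ell=n,n-1,\dots,1$, during the time interval $\left(\frac1{\ell+1},\frac1\ell\right]$, run each unfinished central job $j\le\ell$ on regular machine $\ell+1-j$. Distinct jobs use distinct machines, so this is feasible.

By time $1/j$, central job $j$ has been offered each machine $i\le Kj$ for a duration of $1/((j+i-1)(j+i))$. The fraction of the job that these intervals can perform is
$$\frac1y\sum_{i=1}^{Kj}\frac{j\,g(i/j)}{(j+i-1)(j+i)}=\frac1y\sum_{i=1}^{Kj}g(i/j)\int_{(i-1)/j}^{i/j}\frac{dw}{(1+w)^2}.$$
By (6) this is at least one, so $C_j\le1/j$.

We conclude that $P\le H_n+y(j_0+K+1)$. Letting $n\to\infty$ gives $\rho^*\ge1.5904$. ∎

**Remark 2.** Once each job is tied to one machine, interruptions cannot lower the total completion time. Theorem 8 therefore shows that no algorithm without migration achieves ratio 1.59, whatever its running time. The guarantee in Corollary 6 is within 0.035 of this limit.

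## VI. Weighted Jobs on Uniformly Related Machines

Suppose now that the cost is $\sum_jw_jC_j$, and that $p_{ij}$ is the size of job $j$ divided by the speed of machine $i$. For unit weights the power of preemption is approximately 1.39795 [7]. With general weights, the effect in Example 1 can be reproduced with two speeds.

**Theorem 9.** *For total weighted completion time on uniformly related machines, the power of preemption is at least $25/16$, even if all machines but one have the same speed.*

*Proof.* Fix $\beta\in(1,2)$. Take $n$ machines of speed one and one fast machine of speed $\frac{3}{2(\beta-1)}$. Job $j\in\{1,\dots,n\}$ has size $\frac52\beta^j$ and weight $\beta^{-j}$.

Run job $j$ on its own slow machine until time $\beta^j$, and then on the fast machine until time $\beta^{j+1}$. This completes the job, so the optimal preemptive cost is at most $\beta n$.

In a nonpreemptive schedule, let $A$ be the set of jobs on the fast machine, and write $|A|=\theta n$. Each job outside $A$ costs at least $5/2$. Each job in $A$ contributes $\frac53(\beta-1)$ through its own processing time. Each pair $i,j\in A$ contributes at least $\frac53(\beta-1)\beta^{-|i-j|}$, in either order. The jobs in $A$ thus cost at least $\frac56(\beta-1)Q$, where
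$$Q=\sum_{i,j\in A}\beta^{-|i-j|}=(1-\beta^{-2})\sum_{\ell\ge1}q_\ell^2,\qquad q_\ell=\sum_{i\in A,\ i\le\ell}\beta^{i-\ell}.$$

Summing geometric series gives
$$\sum_{\ell=1}^n q_\ell\ge\frac{\beta\theta n}{\beta-1}-\frac{\beta}{(\beta-1)^2}.$$
By the Cauchy–Schwarz inequality, $Q\ge\frac{\beta+1}{\beta-1}\theta^2n-O(1)$, where the constant depends only on $\beta$. The nonpreemptive cost is therefore at least
$$\left(\frac52(1-\theta)+\frac53\theta^2\right)n-O(1)\ \ge\ \frac{25}{16}\,n-O(1).$$
The theorem follows by letting $n\to\infty$ and then $\beta\to1$. ∎

## VII. Conclusion

We have studied how much preemption can reduce the total completion time on unrelated machines. First, by converting position prices into a charge for machine time, we have shown that the factor is at most $13/8$. This lowers the approximation ratio for $R|pmtn|\sum C_j$ from 1.698 to 1.625. Second, we have constructed instances on which the factor exceeds 1.59. Third, we have shown that weights raise the factor on uniformly related machines to at least $25/16$.

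The exact value of $\rho^*$ in $(1.59,\,1.625]$ remains open. For weighted jobs on unrelated machines, Theorem 8 and [4] leave the interval from 1.59 to 1.81. Our upper bound does not extend to that case, because it relies on the exactness of the assignment LP. It is also open whether an efficient algorithm that uses migration can achieve a ratio below 1.59.

## Appendix: Bounding the Function $B$

Write $\varphi(d)=s/(s+d)$. Then
$$f(t,b)=1.2\,\varphi(1.2-0.3t),\qquad f(t,a)=1.2\,\varphi(1.2-1.2t).$$
The difference
$$f(t,a)-f(t,b)=\frac{as(a-b)t}{(u-at)(u-bt)}$$
is increasing in $t$. At $t=0.4$ it equals
$$\frac{0.432\,s}{(s+0.72)(s+1.08)}\le\frac{0.432}{1.8}=0.24<h .$$

So the first expression in the definition of $\delta$ is the larger one at $t=0$ and at $t=0.4$. The second expression is the larger one at neither of the remaining nodes (case I), at $t=1$ only (case II), or at both $t=0.8$ and $t=1$ (case III). In each case (4) takes the form
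$$B(s)=B_0-\frac s5+\sum_r\lambda_r\,\varphi(d_r),$$
with the coefficients given in the table below.

For every real $\eta$ and every $d>0$,
$$\varphi(d)\le(1-\eta)^2+\eta^2s/d,$$
since the left side is the minimum of the right side over $\eta$. Hence, for any choice of the numbers $\eta_r$,
$$B(s)\le M+\left(S-\frac15\right)s,\qquad\text{where}\quad M=B_0+\sum_r\lambda_r(1-\eta_r)^2,\quad S=\sum_r\frac{\lambda_r\eta_r^2}{d_r}.$$
The table lists our choices. Its last two columns are rounded upward.

| Case | $B_0$ | $\lambda_r$ | $d_r$ | $\eta_r$ | $S$ | $M$ |
|---|---|---|---|---|---|---|
| I | 1.2 | 0.24, 0.48, 0.36, 0.12 | 1.2, 1.08, 0.96, 0.9 | 0.45, 0.42, 0.40, 0.38 | 0.1982 | 1.6098 |
| II | 1.2876 | 0.24, 0.48, 0.36 | 1.2, 1.08, 0.96 | 0.48, 0.45, 0.41 | 0.1992 | 1.6231 |
| III | 1.1904 | 0.24, 0.48, 0.36 | 1.2, 1.08, 0.24 | 0.52, 0.48, 0.17 | 0.1999 | 1.6235 |

In all three cases $S<1/5$ and $M<1.624$. Therefore $B(s)<1.624<13/8$ for all $s>0$.
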